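\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=23.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\St}{\tilde\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Global rigidity with colliding particles]{Global rigidity of AdS spacetimes with colliding particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot, Bonsante and Schlenker attached a finite family of pairs of hyperbolic cone metrics to a globally hyperbolic AdS $3$-manifold with colliding particles, and showed that these data are local parameters. We study the global problem, for arbitrary singular graphs and all cone angles less than $2\pi$. We prove that the data determine the spacetime globally, provided that one slice is pictured from a strictly convex surface and that the other pictures are obtained from this one without twisting. In particular, for strictly convex slices, uniqueness in the theorem of Mess holds for all angles less than $2\pi$.

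The unrestricted global statement is false in both directions. Infinitely many non-isometric spacetimes can have the same data if twisting is allowed, and global existence fails for every graph containing a collision.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{AdS spacetimes and the theorem of Mess}

An AdS spacetime is an oriented, time-oriented Lorentz $3$-manifold of constant curvature $-1$. Let $S$ be a closed surface of genus at least $2$. Mess \cite{mess} attached two hyperbolic metrics, called left and right, to each maximal globally hyperbolic AdS structure on $S\times\R$. He proved that every pair of hyperbolic metrics comes from exactly one structure.

\subsection{Particles}

A particle is a cone singularity of angle less than $2\pi$ along a timelike line. For angles less than $\pi$, Bonsante and Schlenker \cite{BS} extended the theorem of Mess to spacetimes containing a locally convex Cauchy surface orthogonal to the particles. They used the left and right cone metrics of \cite{KS}.

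Such cone metrics are determined by their holonomy. Mondello \cite{mondello} showed that this property is lost as soon as two angles add up to more than $2\pi$, which is the range where particles collide. For \emph{flat} spacetimes with a uniformly convex Cauchy surface, Bonsante and Seppi \cite{BSe} nevertheless obtained a classification for all angles less than $2\pi$. Their embedding data satisfy a linear equation, which is not the case in AdS geometry.

\subsection{Collisions and the local parameterization}

Barbot, Bonsante and Schlenker \cite{BBS,BBS1,BBS2} allow the singular locus to be a graph $T$. They call a spacetime good if each slice between collisions contains a spacelike surface with a transverse vector field. Each slice then has a left and a right cone metric, its stereographic picture. Consecutive pictures differ by the replacement of a disk.

The main theorem of \cite{BBS} states that the map $\Phi$ sending a spacetime to this family of pictures is a local homeomorphism. It gives no information on spacetimes that are far apart. The question of global existence is raised in the introduction of \cite{BBS2}.

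\subsection{Convex slices are globally rigid}

Our first result, Theorem \ref{tm:convex}, concerns a single slice, with arbitrary angles in $(0,2\pi)$. \emph{Two strictly convex Cauchy surfaces with the same left metric and the same right holonomy lie in the same maximal spacetime.} Here, and throughout, the surfaces used to take pictures are umbilic near the particles. This extends the uniqueness statement of \cite{BS}, for such surfaces, to the whole range of angles. It is the AdS counterpart of the uniqueness result of \cite{BSe}.

\subsection{The pictures determine the spacetime globally}

The main result is Theorem \ref{tm:main}. \emph{For any graph and any angles in $(0,2\pi)$, two spacetimes with the same pictures are isometric, if the pictures are taken coherently and are anchored at a given slice.}

Anchored means that, on this slice, the picture is taken from a strictly convex surface. Coherent means that no twist is introduced around the particles from one slice to the next; between two collisions, it is enough to move the surface and the vector field continuously. The two spacetimes are not assumed to be close. Of the right metrics, only the holonomy is needed.

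\subsection{What cannot be made global}

One would like $\Phi$ to be a bijection, as in the theorem of Mess. Section \ref{sc:limits} shows that it is neither injective nor surjective.

With arbitrary transverse fields, infinitely many non-isometric good spacetimes can have the same pictures (Theorem \ref{tm:twist}). So some normalization of the fields is necessary in Theorem \ref{tm:main}. The same examples show that, for large angles, the left and right metrics do depend on the transverse field, contrary to what is stated in \cite[\S7.2]{BBS}. The local parameterization should therefore be read with fields that vary continuously.

Moreover, if $T$ contains a collision, data whose left and right metrics agree are never realized, and the realized data need not even be dense (Theorem \ref{tm:missing}). This answers the question of \cite{BBS2} in the negative.

\subsection{The method, and what remains open}

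We do not try to interpolate between two convex surfaces. We interpolate between their spaces of null geodesics, and recover points from their skies, a point of view developed by Low \cite{low}. The interpolation uses forms that are monotone along the geodesics of the left metric, in the spirit of the contracting vector fields of \cite{DGK}. It creates an error at each particle, which is removed by means of an inequality along broken geodesics (Lemma \ref{lm:ineq}).

We do not know whether strict convexity can be weakened to negative curvature of the induced metric, and we do not describe the image of $\Phi$.

\section{Stereographic pictures}

This section fixes the conventions and defines coherent systems of pictures.

\subsection{The AdS space as a group}

Let $G=PSL(2,\R)$. We identify its Lie algebra with $\R^{2,1}\supset\HH^2$ in such a way that $\exp(\tau x)=R_x(2\tau)$ is the rotation of angle $2\tau$ about $x\in\HH^2$. Then $[x,w]=2Jw$ for $w\in T_x\HH^2$, where $J$ is the rotation by $\pi/2$.

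With its bi-invariant metric, $G$ is the AdS space modulo the antipodal map. The group $G\times G$ acts by $(a,b)g=bga^{-1}$, and holonomies are written $\rho=(\rho_l,\rho_r)$. A future unit timelike vector at $g$ has a left translate $x\in\HH^2$ and a right translate $y=gx$.

Fix $o\in\HH^2$ and let $e(\varphi)\in T_o\HH^2$ be the unit vector of angle $\varphi$. The formula
\[
(t,r,\varphi)\longmapsto R_o(t+\varphi)\exp(r\,e(0))R_o(t-\varphi)
\]
gives cylindrical coordinates, in which the metric is $-\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\varphi^2$. The model $\cP_\theta$ of a particle is obtained by taking $t\in\R$ and $\varphi\in\R/\theta\Z$. On the universal cover of its regular part, $\varphi$ is real-valued.

\subsection{Spacetimes}

We follow \cite[\S2]{BBS2}. A spacetime is an AdS structure on $S\times\R$, with $S$ closed and oriented, singular along a non-empty graph $T$. The edges are particles and the vertices $v_1,\dots,v_n$ are collisions. They are separated by spacelike Cauchy surfaces $S_0,\dots,S_n$. Each collision involves at least three edges. Its link consists of two complete hyperbolic disks with cone points, $H^-$ and $H^+$, joined by a de Sitter annulus.

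A collision-free spacetime has a time function whose levels are Cauchy surfaces, and a unique maximal collision-free extension \cite[\S6]{BBS1}. We denote by $M_j$ this extension for a neighborhood of $S_j$ in $M$. One calls $M$ an $m$-spacetime if it contains the whole past of $S_0$ in $M_0$ and the whole future of $S_n$ in $M_n$. Every spacetime embeds in a unique $m$-spacetime with the same collisions \cite[\S2.4]{BBS2}.

Isometries preserve the orientations. An isometry of spacetimes, or of cone surfaces, is \emph{marked} if it respects the labels of the singularities and has a lift to the universal covers of the regular parts which commutes with the fundamental group.

\begin{lemma}\label{lm:length}
In a collision-free spacetime, a compact segment of a particle has length less than $\pi$.
\end{lemma}

\begin{proof}
Otherwise two regular points are joined by a timelike curve of length greater than $\pi$. By global hyperbolicity there is a longest causal curve between them.

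Suppose that it meets a particle, first at $m$. Take points $a,b$ of the curve just before and just after $m$. They lie in a convex sector of angle at most $\theta/2<\pi$, in which $a,m,b$ are not aligned. The segment $[a,b]$ then gives a longer curve. So the longest curve is a regular timelike geodesic of length greater than $\pi$. It has a conjugate point, a contradiction.
\end{proof}

\begin{lemma}\label{lm:central}
Consider a complete hyperbolic cone surface with angles less than $2\pi$ and at least one cone point. If it is closed, or has at least two cone points, its holonomy has trivial centralizer in $G$.
\end{lemma}

\begin{proof}
Otherwise the whole holonomy fixes the center $o$ of a meridian. The distance from $o$ to the developing map descends to the surface and vanishes at the cone points. It has no local maximum, so the surface is not closed. It equals the arclength along any geodesic issued from a cone point, so there is no second cone point.
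\end{proof}

\subsection{Pairs and left angles}

\begin{defi}
A \emph{pair} in a collision-free spacetime is a spacelike Cauchy surface with a future unit timelike vector field $u$ along it, subject to two conditions.
\begin{enumerate}
\item On the universal cover of the regular part, the left and right translates $x,y$ of the developed field are local diffeomorphisms to $\HH^2$.
\item Near each particle, the surface is the set of points of $\cP_\theta$ at some distance $\sigma\in(0,\pi)$ in the future of a point $t=t_c$ of the axis, and $u$ is its normal.
\end{enumerate}
The pull-backs of the metric of $\HH^2$ by $x$ and $y$ are the \emph{left and right metrics}. The pair is \emph{strictly convex} if $u$ is everywhere normal and $B=\nabla u$ is positive definite.
\end{defi}

Condition (1) is the transversality of \cite{BBS}. In (2) the developed surface is the \emph{standard disk}
\begin{equation}\label{eq:standard}
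g=R_o(2t_c)R_x(2\sigma),
\end{equation}
with $B=\cot\sigma$. If $x$ has polar coordinates $(\varrho,\omega)$, this point has cylindrical angle $\varphi=\omega+t_c$. So the real-valued function $\omega=\varphi-t_c$ is a polar angle for the left metric near a lifted particle. We call it the \emph{left angle}.

The equivariant lift of a marked isometry between two cone metrics is unique. Indeed, an isometry commuting with the fundamental group fixes all lifted cone points, hence a segment joining two of them.

\begin{defi}
Two pairs in the same spacetime are \emph{aligned} if there is a marked isometry between their left metrics whose equivariant lift preserves the left angle at every lifted particle.
\end{defi}

This is an equivalence relation. It is unchanged if one reverses both the time orientation and the orientation of $S$.

\begin{lemma}\label{lm:homotopy}
The members of a smooth path of pairs, standard on a fixed neighborhood of the marked points, are aligned.
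\end{lemma}

\begin{proof}
The vector field $-(dx_s)^{-1}\partial_sx_s$ descends to the punctured surface. Near the punctures its flow preserves $(\varrho,\omega)$, so the flow is defined for all $s$. It satisfies $x_s\circ\psi_s=x_0$.
\end{proof}

\subsection{Crossing a collision}

Suppose that the boundary circles of $H^\pm$ at $v_j$ are elliptic of angle $\Theta<2\pi$. Near a Cauchy surface through $v_j$, the spacetime is then obtained by the surgery of \cite[\S6.2]{BBS} from a collision-free spacetime $N_j$, which we take maximal. The surgery replaces the local past and future of a point $p_j$, on a particle of angle $\Theta$, by the cones over $H^\pm$. The gluing determines an isometry $\iota$ from the end of $H^\pm$ to the end of the hyperbolic cone $\HH^2_\Theta$.

A \emph{patch} is a compact convex disk $K\subset H^\pm$, with all the cone points in its interior, such that $\iota$ extends to an isometry from the exterior of $K$ onto the exterior of a convex disk $K^0$ around the apex of $\HH^2_\Theta$. The surgery then amounts to replacing the cone over $K^0$ by the cone over $K$.

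The intersection of two patches $K,K'$ is a patch. Indeed the two extensions of $\iota$ agree on the connected set $H^\pm\setminus(K\cup K')$, and the same holds for their inverses.

\begin{defi}
A \emph{crossing} of $v_j$ consists of patches $K_\pm\subset H^\pm$ and of two aligned pairs $\Sigma_\pm$ in $N_j$ with the following property. For some $\epsilon_\pm>0$, the past (resp.\ future) segments of length $\epsilon_\pm$ issued from $p_j$, with directions in a neighborhood of $K^0_\pm$, form an embedded cone. They end on $\Sigma_\pm$, where they are tangent to the field.
\end{defi}

The surgery turns $\Sigma_-$ into a pair of $M_{j-1}$ and $\Sigma_+$ into a pair of $M_j$. It replaces $K^0_\pm$ by $K_\pm$ in both the left and the right metric. This is the change of pictures described in \cite[\S7.4]{BBS}.

\begin{defi}\label{df:coherent}
A \emph{coherent system} on $M$ is a crossing of each collision, such that for $0<j<n$ the two pairs obtained in $M_j$ are aligned. If $n=0$, it is a single pair. The spacetimes $M_0,N_1,M_1,\dots,N_n,M_n$ are the \emph{stages} of $M$. The system is \emph{anchored} at a stage if its pairs in that stage are aligned with a strictly convex pair.
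\end{defi}

By Lemma \ref{lm:homotopy}, each alignment required here holds as soon as the two pairs concerned can be joined by a path of pairs.

\section{Rigidity of convex slices}

This section is devoted to the following statement.

\begin{theorem}\label{tm:convex}
Let $X_0,X_1$ be maximal collision-free spacetimes with cone angles in $(0,2\pi)$, each with a strictly convex pair. Suppose that the left metrics are isotopic and that the right holonomies are conjugate. Then there is a marked isometry $X_1\to X_0$ under which the two pairs are aligned.
\end{theorem}

Let $\Sigma$ be the regular part of the common left metric, with developing map $x:\St\to\HH^2$. We use $dx$ to identify tangent vectors to $\St$ with tangent vectors to $\HH^2$. The two surfaces develop to maps $g_0,g_1:\St\to G$, equivariant under the same representation $\rho$, whose normals have left translate $x$.

The proof has two steps. We first show that it is enough to join the spaces of null geodesics of the two surfaces by a path of geometric structures with holonomy $\rho$. We then construct such a path.

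\subsection{From null geodesics to spacetimes}

Let $\cL$ be the space of pairs $(\xi,\eta)$ of future null vectors of $\R^{2,1}$, modulo a common positive factor. The class $[\xi,\eta]$ stands for the null geodesic $\{g\in G: g\xi=\eta\}$. The \emph{sky} of $c\in G$ is the circle formed by the classes $[\xi,c\xi]$.

Put $\tilde E=\St\times\partial\HH^2$. Let $E$ be its quotient by $\pi_1\Sigma$, which acts on the second factor through $\rho_l$. A spacelike immersion $g$ gives a local diffeomorphism
\[
F_g(z,[\xi])=[\xi,g(z)\xi].
\]

\begin{defi}
A \emph{null structure} is a $\rho$-equivariant local diffeomorphism $F:\tilde E\to\cL$ which, near each puncture, equals $F_g$ for a standard disk \eqref{eq:standard}. An \emph{isomorphism} from $F'$ to $F$ is an equivariant diffeomorphism $\psi$ of $\tilde E$, equal to the identity near the punctures, with $F\circ\psi=F'$.
\end{defi}

We use two general results on non-singular spacetimes. Initial data have a unique maximal globally hyperbolic development \cite{CBG}. In a globally hyperbolic spacetime, a compact acausal spacelike hypersurface with boundary is contained in a spacelike Cauchy hypersurface \cite{BeS}.

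\begin{lemma}\label{lm:sky}
Let $g$ be the developing map of a spacelike Cauchy surface $C$, standard near the particles, in a maximal collision-free spacetime $X$. Let $U$ be either $\Sigma$ or a union of disjoint closed punctured disks, one for each puncture. Let $g'$ be an equivariant spacelike immersion of the preimage $\tilde U\subset\St$.

Suppose that $F_{g'}=F_g\circ\psi$ for an equivariant embedding $\psi:\tilde E|_{\tilde U}\to\tilde E$, equal to the identity near the punctures. Then $g'$ extends to the developing map of a spacelike Cauchy surface of $X$, equal to $C$ near the particles, and $\psi$ extends to an isomorphism of null structures.
\end{lemma}

\begin{proof}
Let $\tilde\cD$ be the maximal development of the initial data induced by $g$ on $\St$. The torsion-free group $\pi_1\Sigma$ acts on it properly, since it does so on a Cauchy surface. Let $\cD$ be the quotient.

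\emph{The development $\cD$ embeds in $X$.} Let $p$ be a marked point of $C$, and take the open domain of dependence in $\cP_\theta$ of a small disk of $C$ around $p$. Its part outside $J^+(p)\cup J^-(p)$ is a development of the punctured disk, and we glue it to $\cD$ along this part. The result is Hausdorff. Indeed, the causal shadows on $C$ of a sequence converging in $\cD$ stay away from $p$, while those of a sequence converging to the light cone of $p$ do not. The glued spacetime has $C$ as a Cauchy surface, so it embeds in $X$.

\emph{Every closed lift of a sky is the sky of a point of $\tilde\cD$.} Let $[\xi]\mapsto(z(\xi),[\xi])$ be a continuous lift by $F_g$ of the sky of $c$. Then $g(z(\xi))=c\exp(\ell(\xi)\xi)$ for a continuous function $\ell$. If $\ell$ vanishes somewhere, then $z$ is constant by uniqueness of lifts, and there is nothing to prove.

Otherwise $\ell$ has constant sign, say negative. Lift $g$ to the universal cover of $G$. Then $g\circ z$ meets each generator of the past light cone of a lift of $c$ exactly once. So $z$ is a Jordan curve, and it bounds a disk $\Delta$ in the plane $\St$. Take cylindrical coordinates centered at $c$ and forget $t$. The resulting map $\Delta\to\HH^2$ is a local diffeomorphism, injective on the boundary, hence an embedding.

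So $g(\Delta)$ is a spacelike graph over a star-shaped domain, with boundary on the past light cone. It lies below $c$, and every inextendible past causal curve from $c$ meets it before leaving the vertical cylinder over it. Hence $c$ belongs to a development of a slightly larger open disk. This development embeds in $\tilde\cD$, which gives the required point. It is unique, since it is found by following one null geodesic from $\St$ until the developing map takes the value $c$.

Applying this to the images under $\psi$ of the fibers of $\tilde E$, we lift $g'$ to a spacelike immersion $U\to\cD$, equal to $C$ near the punctures. The map $\psi$ is obtained by following null geodesics. Since it is injective, $U$ is embedded and no null geodesic meets it twice.

\emph{Extension to a Cauchy surface.} Suppose that $U$ is a union of disks. We claim that it is acausal. The set of couples of distinct, causally related points of $U$ is compact, because $\cD$ is globally hyperbolic, $U$ is spacelike, and $U\subset C$ outside a compact set. If it is not empty, shrink the disks concentrically to the smallest radius for which they contain such a couple. By minimality the two points are not chronologically related. So a null geodesic joins them, a contradiction.

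By \cite{BeS}, the boundary collars of $U$ lie in a spacelike Cauchy surface of $\cD$. We replace the ends of this surface by $U$.

In both cases we have a closed immersed spacelike surface of $X$. Its projection to $C$, along a timelike flow tangent to the particles, is a covering with one preimage over each marked point. So it is a spacelike graph, hence a Cauchy surface. Following null geodesics in $\cD$ extends $\psi$.
\end{proof}

\begin{prop}\label{pr:path}
Suppose that $F_{g_0}$ and $F_{g_1}$ are joined by a smooth path $F_s$ of null structures, all standard on a fixed neighborhood of the punctures. Then the conclusion of Theorem \ref{tm:convex} holds.
\end{prop}

\begin{proof}
At each puncture, choose the parameter $t_c(s)$ of \eqref{eq:standard} continuously. Place the corresponding disk in $\cP_\theta$ by the rule $\varphi=\omega+t_c(s)$, where $\omega$ is the left angle of the given pair of $X_0$. Say that $s$ is \emph{realized} if $X_0$ has a spacelike Cauchy surface which is given by these disks near the particles, and whose null structure is isomorphic to $F_s$. The value $0$ is realized.

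Fix $s_0$, and a union $U$ of disks on which all the $F_s$ are standard. For $s$ near $s_0$, use a radial cutoff to build spacelike disks $\Delta_s\subset\cP_\theta$, parameterized by $U$, equal to those of $F_s$ near the centers and to those of $F_{s_0}$ near $\partial U$. Let $F'_s$ be the null structure given by $\Delta_s$ over $U$ and by $F_{s_0}$ elsewhere.

The maps $F_s$ and $F'_s$ agree near the punctures, and both are $C^1$-close to $F_{s_0}$ over the remaining compact part of $E$. So the branch of $F_s^{-1}\circ F'_s$ close to the identity is an isomorphism, for $s$ in an open interval $I\ni s_0$.

Suppose that some $s\in I$ is realized. By Lemma \ref{lm:sky}, a Cauchy surface of $X_0$ contains the disks $\Delta_s$, and its null structure is isomorphic to $F'_s$ by a map equal to the identity over $U$. By maximality, $X_0$ contains the domains of dependence of these disks in $\cP_\theta$. These contain $\Delta_{s'}$ for all $s'\in I$. Replacing $\Delta_s$ by $\Delta_{s'}$ shows that $s'$ is realized.

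The set of realized values is thus open and closed, so it contains $1$. Lemma \ref{lm:sky} with $U=\Sigma$ now shows that $g_1$ is the developing map of a Cauchy surface of $X_0$. Hence $X_1$ is isometric to $X_0$. Both pairs have left developing map $x$ and left angle $\omega$, so they are aligned.
\end{proof}

\subsection{Monotone forms}

\begin{defi}
A \emph{monotone form} is a $\rho_r$-equivariant $1$-form $\alpha$ on $\St$, with values in $\R^{2,1}$, such that:
\begin{itemize}
\item near each lifted puncture, it is the pull-back by $x$ of a form which is smooth at the center;
\item along every unit speed geodesic $\gamma$, the derivative $\dot\alpha$ of $\alpha(\gamma')$ is past timelike, and its length is bounded below by a uniform constant $c>0$.
\end{itemize}
\end{defi}

Monotone forms make up a convex set, by the reverse triangle inequality.

\begin{lemma}
The forms $\alpha_k(w)=g_kJw$, for $k=0,1$, are monotone.
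\end{lemma}

\begin{proof}
Let $w$ be a unit vector. The vector $e=g_k^{-1}dg_k(w)$ is orthogonal to the normal $x$. The Levi-Civita connection of a bi-invariant metric gives $Be=w+\frac12[e,x]$, that is, $w=Be+Je$. The vector $Jw$ is constant along the geodesic directed by $w$. Therefore
\[
\dot\alpha_k=g_k[e,Jw]=-2\la e,w\ra\,g_kx=-2\la Be,e\ra\,g_kx .
\]
The coefficient $\la Be,e\ra$ is positive, and constant near each puncture.
\end{proof}

\begin{lemma}\label{lm:spacelike}
If $\alpha$ is monotone, then $\la\alpha(w),\alpha(w)\ra>0$ for all $w\neq0$.
\end{lemma}

\begin{proof}
This function is invariant under $\pi_1\Sigma$, hence bounded on unit vectors. Suppose that $\alpha(w)$ is causal or zero. Moving $w$ slightly along its geodesic makes $\alpha(w)$ timelike. Only countably many directions at a point lead to a cone point, so we may also assume that the geodesic is complete. In one of its two directions the length of $\alpha(\gamma'(t))$ is then at least $c|t|$, a contradiction.
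\end{proof}

Consider $\alpha_s=(1-s)\alpha_0+s\alpha_1$. At a lifted puncture $P$, normalize the developing maps so that both components of the meridian fix $o$. Then $g_0(P)$ and $g_1(P)$ are rotations about $o$, and
\[
\alpha_s(P)=\lambda_P(s)\,c_P(s)J,
\]
where $c_P(s)$ is a rotation about $o$ and $\lambda_P(s)\geq0$. If $\lambda_P(s)$ vanished, $\alpha_s$ would be timelike along the rays issued from $P$. So $\lambda_P(s)>0$.

Choose a smooth path of standard disks $g_s$, with $\sigma\in(0,\pi/2)$ and $g_s(P)=c_P(s)$, joining the germs of $g_0$ and $g_1$. The form $\beta_s=\lambda_P(s)g_sJ$ is monotone near $P$, and $\beta_s-\alpha_s=O(\varrho)$.

Since $\int_0d\varrho/\varrho$ diverges, there are cutoff functions $\chi(\varrho)$, equal to $1$ near $0$, with small support and with $\varrho|\chi'|$ arbitrarily small. For such a function, $\chi\beta_s+(1-\chi)\alpha_s$ is monotone for all $s$. We make this modification at each puncture. It does not affect $s=0,1$, and it gives
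\begin{equation}\label{eq:lambda}
\alpha_s=\lambda_P(s)\,g_sJ\quad\text{near }P .
\end{equation}

We now fix $s$ and omit it from the notation. Let $z\in\St$ and let $\xi$ be a future null vector. By Lemma \ref{lm:spacelike}, $\alpha_z$ is injective and its image is a spacelike plane. So there is a unique future null vector $\eta=\eta(z,\xi)$ with
\begin{equation}\label{eq:eta}
\la\alpha(w),\eta\ra=\la Jw,\xi\ra\qquad\text{for all }w\in T_z\St .
\end{equation}
Differentiating along the geodesic directed by $w\ne0$, with $\xi$ fixed, we get
\begin{equation}\label{eq:deta}
\la\alpha(w),d\eta(w)\ra=-\la\dot\alpha,\eta\ra<0 .
\end{equation}
Hence $(z,[\xi])\mapsto[\xi,\eta]$ is an equivariant local diffeomorphism $\tilde E\to\cL$.

For $s=0,1$ this map is $F_{g_s}$. In general it is not a null structure, because $\eta=g_s\xi/\lambda_P$ near $P$. It remains to remove the factors $\lambda_P$.

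\subsection{Removing the error at the particles}

Pull back the flow $[\xi,\eta]\mapsto[\xi,e^{-\tau}\eta]$ by the map above. This gives a vector field $Y$ on $E$.

\begin{lemma}\label{lm:ineq}
If an orbit of $Y$ runs from a puncture $P$ to a puncture $Q$ in time $\tau>0$, then
\[
\log\lambda_Q-\log\lambda_P<\tau .
\]
\end{lemma}

\begin{proof}
Lift the orbit. Along it $\xi$ is fixed, and $\eta$ goes from $\eta_0$ to $e^{-\tau}\eta_0$. Let $\Lambda\subset\St$ be its projection. By \eqref{eq:eta} and \eqref{eq:deta}, the tangent vectors to $\Lambda$ satisfy $\la Jw,\xi\ra>0$.

Let $v$ be the unit field pointing to $[\xi]$, and write $v=Jn$. We think of $v$ as pointing upward and of $n$ as pointing to the right. Then $x(\Lambda)$ crosses the vertical geodesics transversally, from left to right.

Let $W$ be the union of the maximal vertical geodesics of $\St$ through $\Lambda$. The map $x$ embeds $W$ in the vertical strip between $x(P)$ and $x(Q)$. The complement of the image is a union of vertical slits. They go upward from cone points above $\Lambda$, and downward from cone points below $\Lambda$. Only finitely many meet a compact set, because distinct lifted cone points are uniformly separated.

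Take the shortest path from $P$ to $Q$ in this slit strip. It is a broken geodesic running from left to right, with vertices at tips of slits. It turns upward at the upper tips and downward at the lower ones.

For a unit vector $w=\sin\phi\;n+\cos\phi\;v$ with $0<\phi<\pi$, set
\[
\kappa(w)=\frac{\la\alpha(w),\eta_0\ra}{|\alpha(w)|\,\la Jw,\xi\ra}.
\]
Along a geodesic, $\la Jw,\xi\ra$ is a positive constant. The derivative of $\alpha/|\alpha|$ is a positive multiple of the projection of $\dot\alpha$ to $\alpha^\perp$, so it is past timelike. Thus $\kappa$ increases strictly along each segment of the path.

Now consider a vertex $R$. The function $h=\la\alpha(v),\eta_0\ra$ vanishes on $\Lambda$ by \eqref{eq:eta}, and it increases along vertical geodesics. So $h(R)>0$ at an upper tip and $h(R)<0$ at a lower tip. By \eqref{eq:lambda}, $|\alpha(w)|=\lambda_R$ for all unit vectors at $R$, whence
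\[
\kappa(w)=\frac{\la\alpha(n),\eta_0\ra+h(R)\cot\phi}{\lambda_R\la v,\xi\ra},\qquad \la v,\xi\ra>0 .
\]
The jump of $\cot\phi$ at $R$ is zero or has the sign of $h(R)$. So $\kappa$ does not decrease at $R$.

By \eqref{eq:eta}, $\kappa$ equals $1/\lambda_P$ at $P$ and $e^\tau/\lambda_Q$ at $Q$. The inequality follows.
\end{proof}

\begin{lemma}\label{lm:correction}
There is a smooth function $f$ on $E$, equal to $\log\lambda_P$ near each puncture $P$, with $Yf<1$.
\end{lemma}

\begin{proof}
We claim that there are $\epsilon>0$ and disjoint neighborhoods $V_P$ of the punctures such that every orbit segment from $V_P$ to $V_Q$, of duration $\tau$, satisfies
\begin{equation}\label{eq:margin}
\log\lambda_Q-\log\lambda_P\leq(1-\epsilon)\tau .
\end{equation}
Otherwise, letting $\epsilon$ and the neighborhoods shrink, we find a sequence of counterexamples with fixed $P\neq Q$. Their durations are bounded. Near a puncture, $Y$ is the pull-back of a field which is smooth and non-zero at the center. So a subsequence converges to a finite chain of orbits joining punctures, from $P$ to $Q$, of total duration at most $\log(\lambda_Q/\lambda_P)$. This contradicts Lemma \ref{lm:ineq}, summed along the chain.

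Choose a continuous function $a$, equal to $\min_P\log\lambda_P$ outside the $V_P$, at most $\log\lambda_P$ on $V_P$, and equal to $\log\lambda_P$ on a smaller open neighborhood $V'_P$. Denoting the flow by $Y^\tau$, set
\[
f(q)=\sup_{\tau\geq0}\;\big(a(Y^\tau q)-(1-\epsilon)\tau\big).
\]
By \eqref{eq:margin}, $f=\log\lambda_P$ on $V'_P$. Only bounded values of $\tau$ matter, and the orbit may be stopped once it is inside some $V'_Q$. So $f$ is continuous. By construction $f(Y^\tau q)\leq f(q)+(1-\epsilon)\tau$.

This inequality is preserved by convolution in flow boxes. Patching sufficiently close local approximations by a partition of unity gives a smooth function with $Yf\leq1-\epsilon/2$, unchanged near the punctures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:convex}]
A function given by Lemma \ref{lm:correction} for one value of $s$ works for nearby values, after its constant values at the punctures are adjusted by bump functions. The conditions on $f$ are convex. So a partition of unity in $s$ gives a smooth family $f_s$, with $f_0=f_1=0$. Put
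\[
F_s(z,[\xi])=[\xi,e^{f_s}\eta_s].
\]
In a flow box this modification replaces the time $\tau$ by $\tau-f_s$. Since $Yf_s<1$, the map $F_s$ is still a local diffeomorphism. Near the punctures it equals $F_{g_s}$. So Proposition \ref{pr:path} applies.
\end{proof}

\section{Global uniqueness with collisions}

We now carry Theorem \ref{tm:convex} across the collisions.

\begin{theorem}\label{tm:main}
Let $M,M'$ be $m$-spacetimes with the same singular graph, the same angles in $(0,2\pi)$, and the same isotopy classes of slices $S_0,\dots,S_n$. Equip them with coherent systems anchored at the same stage. Suppose that on each slice the left metrics are isotopic and the right holonomies are conjugate. Then there is a marked isometry from $M$ to $M'$.
\end{theorem}

The hypothesis holds in particular when $M$ and $M'$ have the same stereographic pictures.

\subsection{Recovering the link}

Consider a collision, and a side of it with at least two particles. Let $H,H'$ be the corresponding components of the links, $K,K'$ the patches, and $N,N'$ the stages of the collision. Let $F$ be the marked isometry between the left metrics of the adjacent slice. The fundamental group of this slice is generated by the group $\Gamma_K$ of the punctured patch and the group $\Gamma$ of its complement. The latter is also the group of $N$.

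\begin{lemma}\label{lm:link}
After shrinking the patches, $F$ maps $K$ onto $K'$, and its restriction to $K$ extends to an isometry $f:H\to H'$. The map $\iota'f\iota^{-1}$ is a rotation of $\HH^2_\Theta$. Together with the restriction of $F$ to the complement of $K$, it defines a marked isometry between the left metrics of $N$ and $N'$.
\end{lemma}

\begin{proof}
Complete the universal cover of the regular part of the left metric. This is a simply connected complex of hyperbolic triangles, with finitely many shapes and infinite angles at the vertices, so it is CAT$(-1)$. The lifts of $F(K)$ and $K'$ invariant under $\Gamma_K$ are connected and locally convex, hence convex. They contain the same cone points in their interiors. Their intersection therefore projects to a convex disk $K''$, contained in both patches and containing all their cone points.

Both $H$ and $H'$ are obtained from $K''$ by attaching the outward normal rays. This gives $f$. Its restriction to the ends shows that $\Theta=\Theta'$ and that $\iota'f\iota^{-1}$ is a rotation. So $f(K)$ is a patch of $H'$.

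No outward normal ray of $K''$ starts inside both disks, so $K''=f(K)\cap K'$, which is a patch. We use it in place of $K$ and $K'$. The last assertion follows by gluing along $\partial K^0$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

Say that a stage of $M$ is \emph{matched} if it has a marked isometry onto the corresponding stage of $M'$ under which the pairs are aligned. The anchor is matched by Theorem \ref{tm:convex}. If the anchor is one of the $N_j$, the hypothesis on the left metrics is supplied by Lemma \ref{lm:link}.

We show that the stage following a matched stage is matched. The same then holds for the preceding stage, by time reversal. If a collision has only one particle on one side, the two stages on that side coincide. So we assume that there are at least two.

\emph{From $N_j$ to $M_j$.} Identify $N_j$ with $N'_j$, and use its developing map for both spacetimes. Their holonomies on the slice $S_j$ are conjugate and agree on $\Gamma$. By Lemma \ref{lm:central}, applied to the left and right metrics of $N_j$, they are equal.

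The developed vertex $c$ satisfies $\rho_r=c\rho_lc^{-1}$ on $\Gamma_K$. By Lemma \ref{lm:central} applied to $H$, this determines $c$. So $p_j$ and $p'_j$ lie on the same particle at a distance in $\pi\Z$. By Lemma \ref{lm:length}, $p_j=p'_j$.

The isometry between the left metrics of $N_j$ given by Lemma \ref{lm:link} is marked. By uniqueness and alignment, its equivariant lift preserves left angles. Both pairs have the same center $p_j$, so this lift preserves $\varphi$. The rotation $\iota'f\iota^{-1}$ is therefore the identity, even on the universal cover.

Hence $f$ is compatible with the gluings and the markings. The two surgeries on the future of $p_j$ coincide, which gives a marked isometry $M_j\to M'_j$. The map $F$ preserves left angles at the outgoing particles, where it equals $f$. At the other particles nothing has changed.

\emph{From $M_{j-1}$ to $N_j$.} For this step we replace $M$ and $M'$ by the $m$-spacetimes generated by the slabs between $S_{j-1}$ and $S_j$. Identify $M_{j-1}$ with $M'_{j-1}$. Then $M\setminus J^+(v_j)$ and $M'\setminus J^+(v'_j)$ are open past sets of $M_{j-1}$.

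An incoming particle $P$ cannot be continued beyond $v_j$ in $M_{j-1}$, because its limit point would also be the limit of another incoming particle. The same holds for $v'_j$. So $I^-(v_j)=I^-(P)=I^-(v'_j)$, and the developed vertices agree. This identifies $H$ with $H'$, equivariantly on the universal covers. The identification extends to the de Sitter annuli. By analytic continuation, the two past sets coincide near the vertex.

Take Cauchy surfaces of $M$ and $M'$ through the vertex. Their lower envelope is a Lipschitz Cauchy surface of both, along which $N_j$ and $N'_j$ have the same germ. So $N_j=N'_j$ and $p_j=p'_j$.

The lift of the isometry $f$ of Lemma \ref{lm:link} commutes with $\Gamma_K$. It fixes all the lifted cone points of $H$, so it is the identity. The induced isometry between the left metrics of $N_j$ thus preserves the left angle at $p_j$. It does so at the other particles because $F$ does.

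\emph{Gluing.} All the stages are now matched, and at each collision the points $p_j$ and the glued links coincide. Suppose that the $m$-spacetimes generated by a range of consecutive collisions of $M$ and $M'$ have been identified with a single spacetime $Z$. We start from the anchor.

Add the next collision to the range. The two new $m$-spacetimes, with the causal future of the new vertex removed, are past sets of $Z$. As above, take the lower envelope of two Cauchy surfaces through this vertex. The two spacetimes agree in a neighborhood of its closed past, vertex included. By uniqueness of the $m$-extension they are isometric. We proceed in this way to the last collision, then backward to the first one. \qed

\section{Limits of the global parameterization}\label{sc:limits}

We finally show that $\Phi$ is neither injective nor surjective.

\subsection{Twisting a collision}

Rotating the future of a collision by $2\pi$ changes the spacetime but not its holonomy. The two-dimensional form of this fact underlies the examples of \cite{mondello}. We show that the rotation can also be hidden from the left and right metrics.

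Let $\mu$ be a hyperbolic cone metric on $S$. Let $o$ be a cone point of angle $\Theta$, at the center of an embedded cone disk of radius $R$. Let $N$ be the spacetime $-dt^2+\cos^2t\,\mu$, and let $p$ be the point over $o$ at $t=0$.

Fix a link of angle $\Theta$ with at least two outgoing particles, with patches for which $K^0_\pm$ is the round disk of radius $\varrho_0<R$. Such links exist. For example, take a small hyperbolic triangle with angles $\Theta/2$, $\pi-\theta_1/2$ and $\pi-\theta_2/2$. Remove from $\HH^2_\Theta$ the bigon formed by two copies of it around the apex, and glue the two sides. This creates cone points of angles $\theta_1$ and $\theta_2$.

Let $M^{(k)}$ be the $m$-spacetime obtained by surgery at $p$, after rotating the future part of the link by $2\pi k$.

\begin{theorem}\label{tm:twist}
The spacetimes $M^{(k)}$, $k\in\Z$, are good, and they carry transverse fields giving the same stereographic pictures. If $\Theta\notin\pi\Q$, they are pairwise non-isometric.
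\end{theorem}

\begin{proof}
Develop $p$ to the identity. We modify the surface $t=0$ and its normal field over the disk of radius $R$. A rotationally symmetric pair is described by a map $x=(\varrho,\omega)\mapsto g(x)$, where the field at $g(x)$ has left translate $x$. We need $g$ to be a spacelike immersion and $x\mapsto g(x)x$ to be a local diffeomorphism. Fix $\varrho_0<\varrho_1<\varrho_2<R$.

\emph{The outer annulus.} Let $\psi(\varrho)$ be non-decreasing, equal to $\epsilon>0$ for $\varrho\leq\varrho_2$ and to $\pi/2$ near $R$. For $\varrho\geq\varrho_1$ consider
\[
g(x)=\exp\big(r\,e(\omega-\psi)\big),\qquad \tanh r=\tanh\varrho\,\sin\psi .
\]
This parameterizes an annulus of the plane $t=0$, since $r$ is strictly increasing. The isometry $\exp(r\,e(\varphi))$ is the translation of length $2r$ along the axis through $o$ of direction $\varphi-\pi/2$. So $g(x)x=(\varrho,\omega-2\psi)$, and this is a local diffeomorphism. Near $R$ the field is the normal.

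\emph{The inner annulus.} On $[\varrho_1,\varrho_2]$, the map $\epsilon^{-1}\log g$ converges smoothly to $\tanh\varrho\;e(\omega)$ as $\epsilon\to0$. Extend this limit to $\varrho\leq\varrho_1$ by a map
\[
\zeta=a(\varrho)\,o+b(\varrho)\,e\big(\omega+\chi(\varrho)\big),\qquad b'>|a'| ,
\]
where $(a,b,\chi)=(\delta\cosh\varrho,\delta\sinh\varrho,2\pi k)$ on a neighborhood of $[0,\varrho_0]$. This is possible for small $\delta>0$. The map $\zeta$ parameterizes a spacelike surface of revolution in Minkowski space, whatever $\chi$ is.

Set $g=\exp(\epsilon\zeta)$ for $\varrho\leq\varrho_1$, and join the two formulas for $\log g$ by a fixed cutoff on $[\varrho_1,\varrho_2]$. For small $\epsilon$, depending on $k$, the surface is spacelike, and $x\mapsto g(x)x$ is $C^1$-close to the identity for $\varrho\leq\varrho_2$.

For $\varrho\leq\varrho_0$ we have $g(x)=R_x(2\epsilon\delta)$. The field is radial from $p$, and the point $(\varrho,\omega)$ lies on the ray of direction $(\varrho,\omega+2\pi k)$. So the surgery gives a pair in the future of the collision of $M^{(k)}$.

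In the coordinates $(\varrho,\omega)$, the rotation of the link is cancelled. The left metric is $\mu$ with $K^0_+$ replaced by $K_+$, independently of $k$. The map $x\mapsto g(x)x$ is rotationally symmetric, and its real angle of rotation goes from $0$ at $\varrho_0$ to $-\pi$ at $R$. So the right metric is also independent of $k$, up to isotopy. In the past of the collision we use, for all $k$, the image of the pair with $k=0$ under $(t,\varphi)\mapsto(-t,-\varphi)$. This proves the first assertion.

An isometry $M^{(k)}\to M^{(k')}$ induces an isometry of $N$ fixing $p$, hence an isometry of $(S,\mu)$ fixing $o$. It also induces an isometry of $H^+$. Both have finite order, so they act on the end of $\HH^2_\Theta$ by rotations of angles in $\Q\Theta$. Hence $2\pi(k-k')\in\Q\Theta$.
\end{proof}

\begin{remark}
The pair constructed above has left angle $\omega+2\pi k$, while the surface $t=0$ has left angle $\omega$. The levels $t<0$ of $N$ are strictly convex. So for $k=0$ we obtain a coherent system anchored at $N$.

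Applied to the rotated link, this gives such a system on each $M^{(k)}$. When $\Theta\notin\pi\Q$ and $k\neq0$, Theorem \ref{tm:main} shows that its pictures differ from those of Theorem \ref{tm:twist}. So the pictures of a given spacetime depend on the transverse field.
\end{remark}

\subsection{Data that are not realized}

A family of pictures is admissible, in the sense of \cite{BBS,BBS2}, if at each collision the left and the right metric undergo the same replacement of a disk. If $(\mu_l^j,\mu_r^j)_j$ is admissible, so is $(\mu_l^j,\mu_l^j)_j$. We say that a family is \emph{realized} if it comes from some spacetime, for some choice of transverse fields.

\begin{theorem}\label{tm:missing}
\leavevmode
\begin{enumerate}
\item If $T$ contains a collision, no family $(\mu^j,\mu^j)_j$ is realized.
\item For the decay of a single particle of angle $2\pi/q$ into two, with $q\geq2$ an integer, $S$ of genus at least $2$ and suitable outgoing angles, a non-empty open set of admissible families is not realized.
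\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M_j$ be adjacent to a collision $v$, on a side with at least two particles. If its left and right metrics agree, its holonomy fixes a point $c\in G$. By Lemma \ref{lm:central}, the group of that side of the link fixes only the developed vertex. So $c$ is the developed vertex.

The function $\mathrm{tr}^2(c^{-1}\mathrm{dev})$ descends to $M_j$. On a particle, $c^{-1}\mathrm{dev}$ commutes with a non-trivial rotation, so the function is at most $4$. It exceeds $4$ at the points near $v$ that are spacelike separated from $v$, and these points belong to $M_j$.

On a spacelike Cauchy surface through such a point, the function therefore has a maximum greater than $4$, at a regular point. There it equals $4\cosh^2d$, where $d$ is the spacelike distance to $c$. Its gradient is spacelike and non-zero, so it cannot be normal to the surface. This is a contradiction.

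(2) Take two non-isotopic metrics with one cone point of angle $2\pi/q$. Their holonomies are Fuchsian representations of the orbifold group. They are conjugate by a homeomorphism $\phi$ of $\partial\HH^2$ which is not in $G$.

The isometries $c$ sending the developed left cone point to the right one form a circle, and their graphs foliate $\partial\HH^2\times\partial\HH^2$. The graph of $\phi$ is not a leaf, so it crosses the graph of some $c$. Insert the same small patch in both metrics, in positions that correspond under $c$. This gives an admissible family, for which the developed vertex can only be $c$.

Suppose that it is realized. The past of the collision has a finite branched cover which is non-singular and globally hyperbolic. By \cite{mess}, the developing image of such a spacetime consists of elements of $G$ whose graph is disjoint from that of $\phi$. The vertex is a limit of such elements, so its graph cannot cross that of $\phi$, a contradiction.

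Both $\phi$ and the developed vertex depend continuously on the holonomy, and crossing is an open condition. So no nearby family is realized.
\end{proof}

\end{document}
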